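\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\begin{document}

\title{\bf Optimal error estimates for a time discretization of a nonstandard viscous Cahn--Hilliard system with nonsmooth potentials and rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colli, Gilardi, Krej\v c\'\i, Podio-Guidugli and Sprekels proposed a time discretization of a phase segregation model. They proved that it converges with order one for potentials of logarithmic type, provided that the initial order parameter is in $H^3$ and separated from the pure phases, and the initial chemical potential is bounded and in $H^2$. We prove that the same scheme has order one when the convex part of the potential is arbitrary, so that the double obstacle potential and pure phases are allowed. The initial order parameter is taken in $H^2$, and the initial chemical potential need only be square integrable. The error constant does not depend on the convex part of the potential. The energy error of the chemical potential carries a time weight, whose exponent is optimal and vanishes for $H^2$ data. For potentials of logarithmic type we also improve the known estimates in their original norms.
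\end{abstract}

\section{Introduction}

We study the accuracy of a time-stepping scheme for the model of phase segregation on an atomic lattice introduced by Podio-Guidugli \cite{Podio}. The \emph{chemical potential} $\mu$ and the \emph{order parameter} $\rho$ solve
\begin{align}
&(1+2g(\rho))\,\dt\mu+\mu\,\dt g(\rho)-\Delta\mu=0, \label{I1}\\
&\dt\rho-\Delta\rho+\xi+f_2'(\rho)=\mu\,g'(\rho),\qquad \xi\in\partial f_1(\rho), \label{I2}
\end{align}
in $\Omega\times(0,T)$, with homogeneous Neumann conditions and initial data $\mu_0,\rho_0$. Here $\Omega\subset\mathbb R^3$ is bounded and smooth, and $g$ is smooth and nonnegative. The potential $f=f_1+f_2$ has a convex part $f_1$ and a smooth part $f_2$. The two standard choices of $f_1$ are the logarithmic function
\begin{equation}\label{log}
f_1(p)=\vartheta\,\{p\ln p+(1-p)\ln(1-p)\},\qquad \vartheta>0,
\end{equation}
and the indicator function of $[0,1]$. The latter is the limit of \eqref{log} as $\vartheta\to0$ and gives the double obstacle potential. Well-posedness was established in \cite{CGPS3} and, for multivalued $\partial f_1$, in \cite{CGPS6}.

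Colli, Gilardi, Krej\v c\'\i, Podio-Guidugli and Sprekels \cite{CGKPS} discretized the system in time, with step $h$, by the scheme \eqref{D1}--\eqref{D2} below. They assume that $f_1$ is of class $C^2$ in $(0,1)$ with a derivative that blows up at both endpoints. They also assume that $\rho_0$ stays away from $0$ and $1$, and that $\mu_0\in H^1(\Omega)\cap L^\infty(\Omega)$ is nonnegative. For the piecewise linear interpolants $\wh\rho,\wh\mu$ they bound
\begin{equation}\label{old}
\|\wh\rho-\rho\|_{H^1(0,T;L^2)\cap L^\infty(0,T;H^1)}+\|\wh\mu-\mu\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}
\end{equation}
by $c\,h^{1/2}$ if $\rho_0\in H^3(\Omega)$, and by $c\,h$ if also $\mu_0\in H^2(\Omega)$, in both cases with the Neumann compatibility condition. Their proof uses the Lipschitz constant of $f'$ on the range of $\rho$. It therefore does not apply to obstacles, and it gives no control of $c$ as $\vartheta\to0$.

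We keep the scheme and remove these restrictions. Our main result, Theorem~\ref{Main}, holds for \emph{every} proper, convex, lower semicontinuous $f_1$, for $\rho_0$ in the domain of $-\Delta+\partial f_1$, and for $\mu_0\in L^2(\Omega)$. It gives
\[
\|\wh\rho-\rho\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}+\|(t+h)(\ov\mu-\mu)\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}\le c\,h,
\]
where $\ov\mu$ is the piecewise constant interpolant and $c$ is independent of $f_1$. If $\mu_0$ has $s\in[0,2]$ derivatives, the weight becomes $(t+h)^{1-s/2}$. The order and the exponent are optimal. The stronger norm of $\wh\rho-\rho$ in \eqref{old} cannot be used here, since order one in that norm is false for the obstacle potential. For the potentials of \cite{CGKPS} we do estimate that norm, in Theorem~\ref{Strong}, and obtain both results of \cite{CGKPS} as special cases.

The main obstacle is the term $\mu\,\dt g(\rho)$. A direct comparison of two solutions requires an estimate for the difference of the derivatives $\dt\rho$, which the monotonicity of $\partial f_1$ does not provide. For the continuous problem this term disappears in the variable $z=(1+2g(\rho))^{1/2}\mu$, as was exploited in the uniqueness proof of \cite{CGPS6}. We observe that the scheme obeys the same transformation up to an explicit remainder of order $h$; see \eqref{Dz}. We then estimate the error of $z$ two derivatives below the energy level. At that level the estimate can be coupled with the energy inequality for $\rho$, and it needs only $\mu_0\in L^2(\Omega)$. Parabolic smoothing then yields the stronger norms.

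Several ingredients come from earlier work. Our first two a priori estimates adapt the first and fourth estimates of \cite{CGKPS}. Order one for the implicit Euler method for a single gradient flow goes back to Rulla \cite{Rulla} and to Nochetto, Savar\'e and Verdi \cite{NSV}, and we use the convexity argument of \cite{NSV}. Passing from negative norms to time-weighted energy norms is classical for linear equations; see \cite{LR,Thomee}. Later papers on this model treat, among other topics, vanishing diffusion of $\rho$ \cite{CGKS} and dynamic boundary conditions \cite{CGS}. To our knowledge, the error estimates of \cite{CGKPS} have not been improved. For the related Caginalp system with general convex potentials and $H^1$ data, order $1/2$ is proved in \cite{CK}.

Section~\ref{S2} contains the assumptions and the statements. The discrete problem is solved in Section~\ref{S3}, and the limit $h\to0$ is taken in Section~\ref{S4}. Section~\ref{S5} proves the basic error estimate, together with uniqueness. Sections~\ref{S6} and~\ref{S7} complete the proofs of Theorems~\ref{Main} and~\ref{Strong}.

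\section{Main results}\label{S2}

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth domain, let $Q:=\Omega\times(0,T)$, and set
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\text{ on }\partial\Omega\}.
\]
We write $\|\cdot\|$ and $\|\cdot\|_p$ for the norms of $H$ and $L^p(\Omega)$. We write $L^p(X)$ for $L^p(0,T;X)$, and similarly for Sobolev spaces in time. The Neumann Laplacian is also regarded as a map $V\to V'$, and $R:=(I-\Delta)^{-1}$. Let $(\lambda_i,\phi_i)$ be the eigenpairs of $-\Delta$, orthonormal in $H$. For $s\in[-1,2]$, the space $H_s$ is defined by the norm
\[
\|v\|_{H_s}^2:=\sum_i(1+\lambda_i)^s\,|\langle v,\phi_i\rangle|^2 .
\]
Thus $H_{-1}=V'$, $H_0=H$, $H_1=V$, $H_2=W$, and we use these norms on the four spaces.

We fix a closed interval $J\subset\mathbb R$ with nonempty interior, such as $[0,1]$ or $\mathbb R$, and assume:
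\begin{align}
&f_1:\mathbb R\to(-\infty,+\infty]\text{ is proper, convex, l.s.c., and }f_1=+\infty\text{ outside }J; \label{H1}\\
&f_2,g\in C^2(J),\quad g\ge0,\quad\text{and } f_2'',\,g',\,g''\text{ are bounded on }J; \label{H2}\\
&\mu_0\in H,\quad \rho_0\in W,\quad\text{and some }\xi_0\in H\text{ satisfies }\xi_0\in\beta(\rho_0)\text{ a.e. in }\Omega. \label{H3}
\end{align}
Here $\beta:=\partial f_1$. We put $L:=\sup_J|f_2''|$ and $h_0:=1/(4L+4)$.

A \emph{solution} is a triple $(\mu,\rho,\xi)$ with
\begin{equation}\label{reg}
\mu\in H^1(V')\cap L^2(V),\qquad \rho\in W^{1,\infty}(H)\cap H^1(V)\cap L^\infty(W),\qquad \xi\in L^\infty(H),
\end{equation}
that satisfies \eqref{I1} in $V'$ a.e.\ in $(0,T)$, \eqref{I2} a.e.\ in $Q$, $\mu(0)=\mu_0$ and $\rho(0)=\rho_0$. Note that $\mu\in C^0([0,T];H)$. The products in \eqref{I1} are meaningful by Lemma~\ref{Prod} below.

\begin{notation}
Let $h=T/N$, $t_n:=nh$, $I_n:=(t_n,t_{n+1})$, and
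\[
\sigma(t):=t+h .
\]
For a vector $(v_n)_{n=0}^N$ we set $\delta v_n:=(v_{n+1}-v_n)/h$ and, on $I_n$,
\[
\ov v:=v_{n+1},\qquad \un v:=v_n,\qquad \wh v(t):=v_n+(t-t_n)\,\delta v_n .
\]
At a.e.\ time and in any norm, the difference of any two of $\ov v,\un v,\wh v$ is at most $h$ times the norm of $\dt\wh v$.
\end{notation}

The scheme of \cite{CGKPS}, with $f_1'$ replaced by $\beta$, is the following. Put $\gamma_n:=g(\rho_n)$. For $n=0,\dots,N-1$, find $\mu_{n+1},\rho_{n+1}\in W$ and $\xi_{n+1}\in H$ such that
\begin{align}
&(1+2\gamma_n)\,\delta\mu_n+\mu_{n+1}\,\delta\gamma_n-\Delta\mu_{n+1}=0, \label{D1}\\
&\delta\rho_n-\Delta\rho_{n+1}+\xi_{n+1}+f_2'(\rho_{n+1})=\mu_n\,g'(\rho_n),\qquad \xi_{n+1}\in\beta(\rho_{n+1}). \label{D2}
\end{align}

\begin{theorem}\label{Discr}
Assume \eqref{H1}--\eqref{H3} and $h\le h_0$. Then the scheme has a unique solution. If $\mu_0\ge0$, then $\mu_n\ge0$ for all $n$.
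\end{theorem}

\begin{theorem}\label{Conv}
Assume \eqref{H1}--\eqref{H3}. Then the continuous problem has a unique solution, and the interpolants converge to it in the sense of \eqref{lim1}--\eqref{lim2}. If $\mu_0\ge0$, then $\mu\ge0$.
\end{theorem}

For more regular $\mu_0$, well-posedness is known from \cite{CGPS6}. Our main results are the next two theorems.

\begin{theorem}\label{Main}
Assume \eqref{H1}--\eqref{H3} and $h\le h_0$, and let $\mu_0\in H_s$ for some $s\in[0,2]$. Then
\begin{align}
&\|\wh\rho-\rho\|_{L^\infty(H)\cap L^2(V)}+\|\wh\mu-\mu\|_{L^2(H_{s-1})}\le c\,h, \label{E1}\\
&\|\sigma^{1-s/2}(\ov\mu-\mu)\|_{L^\infty(H)\cap L^2(V)}\le c\,h. \label{E2}
\end{align}
If $s\ge1$, then \eqref{E2} also holds with $\wh\mu$ in place of $\ov\mu$. The constant $c$ depends only on $\Omega$, $T$, $f_2$, $g$ and an upper bound for $\|\mu_0\|_{H_s}+\|\rho_0\|_W+\|\xi_0\|$.
\end{theorem}

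\begin{theorem}\label{Strong}
Assume \eqref{H1}--\eqref{H3} and $h\le h_0$. Suppose also that $J=[0,1]$ and
\begin{equation}\label{H4}
f_1\in C^2(0,1),\qquad f_1'(0+)=-\infty,\qquad f_1'(1-)=+\infty,\qquad 0<\min\rho_0\le\max\rho_0<1 .
\end{equation}
Then
\begin{equation}\label{E3}
\|\sigma^{j/2}\dt(\wh\rho-\rho)\|_{L^2(H)}+\|\sigma^{j/2}(\wh\rho-\rho)\|_{L^\infty(V)\cap L^2(W)}\le c\,h
\end{equation}
holds with $j=1$. If moreover $\mu_0\in V$ and $\rho_0\in H^3(\Omega)$, it holds with $j=0$. Here $c$ is independent of $h$ but may depend on $f_1$ and the data.
\end{theorem}

\begin{remark}[Comparison with \cite{CGKPS}]
Assume \eqref{H4} and $\mu_0\in V$. Since $\sigma\ge h$, the quantity \eqref{old} is $O(h^{1/2})$ without the assumptions $\rho_0\in H^3(\Omega)$ and $\mu_0\in L^\infty(\Omega)$. It is $O(h)$ on every interval $(t_*,T)$ with $t_*>0$. If $\rho_0\in H^3(\Omega)$, its first term is $O(h)$ on all of $(0,T)$, where \cite{CGKPS} gives $O(h^{1/2})$. The choice $s=2$, $j=0$ is the first-order theorem of \cite{CGKPS}. Finally, for the potentials \eqref{log}, the constant in Theorem~\ref{Main} is uniform in $\vartheta\in(0,1]$ whenever $\ln(\rho_0/(1-\rho_0))\in H$.
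\end{remark}

\begin{remark}[Optimality]
Let $g=0$, $T=1$, and let $f_1$ be the indicator function of $[0,1]$.

(a) Take $f_2(p)=p$, $\mu_0=0$ and $\rho_0=1/3$. Then $\rho(t)=(1/3-t)^+$ and $\rho_n=\rho(t_n)$. If $3$ does not divide $N$, a computation on the interval $I_n$ containing $1/3$ gives
\[
\|\wh\rho-\rho\|_{L^\infty(H)}=\tfrac29\,|\Omega|^{1/2}\,h,\qquad \|\dt(\wh\rho-\rho)\|_{L^2(H)}^2=\tfrac29\,|\Omega|\,h .
\]
So the order in \eqref{E1} is optimal, and \eqref{E3} fails for the obstacle potential even with constant data.

(b) Take $\mu_0=(1+\lambda_i)^{-s/2}\phi_i$, so that $\|\mu_0\|_{H_s}=1$, and $N=\lceil\lambda_i\rceil$. As $i\to\infty$ we have $h\lambda_i\to1$ and
\[
\|\mu_1-\mu(h)\|=(1+\lambda_i)^{-s/2}\,\bigl|(1+h\lambda_i)^{-1}-e^{-h\lambda_i}\bigr|\sim(\tfrac12-e^{-1})\,h^{s/2}.
\]
Hence the exponent $1-s/2$ in \eqref{E2} cannot be lowered with a constant of the stated kind.
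\end{remark}

We now collect our tools. We use the embeddings $V\subset L^6(\Omega)$, $L^{6/5}(\Omega)\subset V'$ and $W\subset C^0(\ov\Omega)$, and the inequalities
\begin{gather}
\|v\|_4\le\eps\|v\|_V+c_\eps\|v\|\quad(\eps>0), \label{ehr}\\
\|v\|^2\le\|v\|_V\|v\|_{V'},\qquad \|v\|_V^2\le\|v\|\,\|v\|_W,\qquad \|v\|_\infty\le c\,\|v\|^{1/4}\|v\|_W^{3/4}. \label{int}
\end{gather}

\begin{lemma}\label{Prod}
Let $p,\tilde p\in W$. In (ii) and (iii), assume that they take values in $J$.
\begin{itemize}
\item[(i)] $\|pv\|_X\le c\,\|p\|_W\|v\|_X$ for $X=W,V,H,V'$.
\item[(ii)] If $F\in C^1(J)$ and $F,F'$ are bounded, then $\|F(p)v\|_V\le c\,(1+\|p\|_W)\|v\|_V$.
\item[(iii)] If $F\in C^2(J)$ and $\|p\|_W,\|\tilde p\|_W\le K$, then $F(p)\in W$, $\|F(p)\|_W\le c_K$, and $\|F(p)-F(\tilde p)\|_V\le c_K\|p-\tilde p\|_V$.
\item[(iv)] If $\|p\|_W\le K$ and $p\ge1/K$, then $\iO\nabla v\cdot\nabla(pv)\ge\frac1{2K}\|v\|_V^2-c_K\|v\|^2$ for $v\in V$.
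\item[(v)] If $b\in H^1(V)\cap L^\infty(W)$ and $v\in H^1(V')\cap L^\infty(H)$, then $bv\in H^1(V')$ and $\dt(bv)=b\,\dt v+v\,\dt b$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i)--(iii) follow from the product and chain rules and from $\|p\|_\infty+\|\nabla p\|_4\le c\|p\|_W$. These operations preserve the Neumann condition, and the case $X=V'$ follows by duality. For (iv), use $|\iO v\nabla v\cdot\nabla p|\le c_K\|v\|_4\|v\|_V$ and \eqref{ehr}. By (i), multiplication is a bounded bilinear map $V\times V'\to W'$, so the formula in (v) holds in $W'$. Its right-hand side is in $L^2(V')$ by (i) and $\|v\,\dt b\|_{6/5}\le\|v\|\,\|\dt b\|_3$.
\end{proof}

We also need two classical results. First, the operator
\[
\mathcal Av:=\{-\Delta v+\zeta:\ \zeta\in H,\ \zeta\in\beta(v)\text{ a.e.}\},\qquad v\in W,
\]
is maximal monotone in $H$, and every such pair $(v,\zeta)$ satisfies
\begin{equation}\label{ell}
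\|\Delta v\|^2+\|\zeta\|^2\le\|{-\Delta v}+\zeta\|^2 .
\end{equation}
Both facts follow by Yosida approximation of $\beta$; see \cite{Brezis}. Second, we use the Stein--Weiss theorem \cite[Ch.~5]{BL}. If a linear map has norm at most $M_i$ from $L^2(\omega_i\,dm)$ to $L^2(\omega_i'\,dm')$ for $i=0,1$, then for $\theta\in[0,1]$ it has norm at most $M_0^{1-\theta}M_1^\theta$ between the $L^2$ spaces with weights $\omega_0^{1-\theta}\omega_1^\theta$ and $(\omega_0')^{1-\theta}(\omega_1')^\theta$. By expansion in the $\phi_i$, this applies to the spaces $H_s$ and to time-weighted spaces $L^2(H_s)$.

From now on $h\le h_0$. The letters $c$ and $\kappa$ denote positive constants, respectively large and small, which may change from line to line. They never depend on $h$, and before Section~\ref{S7} they do not depend on $f_1$.

\section{Existence}\label{S3}

We prove Theorem~\ref{Discr} by induction on $n$. Extend $f_2'$ to $\mathbb R$ with Lipschitz constant $L$. Equation \eqref{D2} says that $\rho_{n+1}$ is a fixed point of
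\[
v\mapsto(I+h\mathcal A)^{-1}\bigl(\rho_n+h\mu_ng'(\rho_n)-hf_2'(v)\bigr).
\]
This map is a contraction in $H$ because $hL<1$. So $\rho_{n+1}$ exists, is unique and takes values in $J$, and \eqref{D2} determines $\xi_{n+1}$. Next, \eqref{D1} is equivalent to
\begin{equation}\label{D1b}
(1+\gamma_n+\gamma_{n+1})\mu_{n+1}-h\Delta\mu_{n+1}=(1+2\gamma_n)\mu_n .
\end{equation}
Since $\gamma_n$ and $\gamma_{n+1}$ are bounded and nonnegative, this equation has a unique solution in $W$. If $\mu_n\ge0$, testing by the negative part of $\mu_{n+1}$ gives $\mu_{n+1}\ge0$.

\section{Convergence}\label{S4}

In this section we derive uniform bounds and construct a solution. We set
\[
a(p):=(1+2g(p))^{1/2},\quad \alpha:=1/a,\quad a_n:=a(\rho_n),\quad z_n:=a_n\mu_n,\quad u_n:=\delta\rho_n .
\]

\step{First a priori estimate}
The identity
\[
(1+\gamma_n+\gamma_{n+1})\mu_{n+1}^2-(1+2\gamma_n)\mu_n\mu_{n+1}=\tfrac12z_{n+1}^2-\tfrac12z_n^2+\tfrac12a_n^2(\mu_{n+1}-\mu_n)^2
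\]
holds pointwise. We test \eqref{D1b} by $\mu_{n+1}$ and sum. Since $a_n\ge1$, we obtain
\begin{equation}\label{A1}
\max_{0\le n\le N}\|\mu_n\|^2+h\sum_{n=1}^N\|\mu_n\|_V^2\le c\,\|\mu_0\|^2 .
\end{equation}

\step{Second a priori estimate}
Define
\begin{gather*}
u_{-1}:=\Delta\rho_0-\xi_0-f_2'(\rho_0)+\mu_0g'(\rho_0)\in H,\\
X_n:=1+\max_{-1\le i\le n}\|u_i\|^2,\qquad D_n:=\iO(\xi_{n+1}-\xi_n)\,u_n .
\end{gather*}
The monotonicity of $\beta$ gives $D_n\ge0$. We have $\|\rho_{n+1}\|\le\|\rho_0\|+TX_n^{1/2}$. Hence \eqref{D2}, \eqref{ell}, \eqref{A1} and, for $n=-1$, assumption \eqref{H3} yield
\begin{equation}\label{WX}
\|\rho_{n+1}\|_W^2+\|\xi_{n+1}\|^2\le c\,X_n\qquad(-1\le n\le N-1).
\end{equation}
Subtracting consecutive equations \eqref{D2}, and using the definition of $u_{-1}$ for $n=0$, we find
\begin{equation}\label{diff}
u_n-u_{n-1}-h\Delta u_n+\xi_{n+1}-\xi_n+f_2'(\rho_{n+1})-f_2'(\rho_n)=hS_n\qquad(0\le n\le N-1).
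\end{equation}
Here $S_0:=0$ and, for $n\ge1$,
\begin{equation}\label{Sn}
S_n:=\mu_n\,\frac{g'(\rho_n)-g'(\rho_{n-1})}h+g'(\rho_{n-1})\,\delta\mu_{n-1}.
\end{equation}
By \eqref{D1}, the last term equals $G(\rho_{n-1})(\Delta\mu_n-\mu_n\delta\gamma_{n-1})$, where $G:=g'/(1+2g)$. Both $G$ and $G'$ are bounded. Lemma~\ref{Prod}(ii) and \eqref{WX} therefore give, for $n\ge1$,
\[
\iO S_nu_n\le c\|\mu_n\|_4\|u_{n-1}\|\,\|u_n\|_4+\|\mu_n\|_V\|G(\rho_{n-1})u_n\|_V\le c\,\|\mu_n\|_VX_{n-1}^{1/2}\|u_n\|_V .
\]
Test \eqref{diff} by $2u_n$, add $2h\|u_n\|^2$ to both sides, and use Young's inequality. This yields
\[
\|u_n\|^2-\|u_{n-1}\|^2+h\|u_n\|_V^2+2D_n\le2(L+1)h\|u_n\|^2+c\,h\|\mu_n\|_V^2X_{n-1},
\]
where the last term is absent for $n=0$. Sum over $n=0,\dots,m$ and recall that $2(L+1)h\le1/2$. We obtain
\[
\tfrac12\|u_m\|^2+\sum_{n=0}^m\bigl(h\|u_n\|_V^2+2D_n\bigr)\le c+c\,h\sum_{n=1}^m(1+\|\mu_n\|_V^2)X_{n-1}.
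\]
The right-hand side is nondecreasing in $m$, so it also bounds $X_m$ up to a constant factor. The discrete Gronwall lemma, \eqref{A1} and \eqref{WX} now give
\begin{equation}\label{A2}
\|\dt\wh\rho\|_{L^\infty(H)\cap L^2(V)}+\max_{0\le n\le N}\bigl(\|\rho_n\|_W+\|\xi_n\|\bigr)+\sum_{n=0}^{N-1}D_n\le c .
\end{equation}
In particular, $\gamma_n$, $a_n$ and $1/a_n$ are bounded in $W$, and $\|\delta\gamma_n\|_V+\|\delta a_n\|_V\le c\|u_n\|_V$.

\step{The scheme in the variable $z$}
We have
\[
1+\gamma_n+\gamma_{n+1}=\tfrac12(a_n^2+a_{n+1}^2)=a_na_{n+1}+\tfrac12(a_{n+1}-a_n)^2 .
\]
Thus \eqref{D1b} is exactly
\begin{equation}\label{Dz}
a_n\,\delta z_n-\Delta\mu_{n+1}=-q_n,\qquad q_n:=\frac h2\,|\delta a_n|^2\mu_{n+1}.
\end{equation}
Since the $\rho_n$ are uniformly bounded,
\begin{equation}\label{q}
|q_n|\le c\,h\,|u_n|^2|\mu_{n+1}|\le c\,|u_n|\,|\mu_{n+1}| .
\end{equation}
We write $q$ for the function equal to $q_n$ on $I_n$. For $(\mu,\rho)$ as in \eqref{reg}, Lemma~\ref{Prod}(v) shows that $z:=a(\rho)\mu\in H^1(V')$ and that \eqref{I1} is equivalent to
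\begin{equation}\label{Cz}
a(\rho)\,\dt z-\Delta\mu=0 .
\end{equation}

\step{Third a priori estimate}
By \eqref{A2}, we have $\|u_n\mu_{n+1}\|_{6/5}\le c\|\mu_{n+1}\|_V$ and $\|u_n\mu_{n+1}\|\le c\|\mu_{n+1}\|_W$. Equations \eqref{D1} and \eqref{Dz}, together with \eqref{q} and Lemma~\ref{Prod}(i), then imply
\begin{equation}\label{A3}
\|\delta\mu_n\|_{V'}+\|\delta z_n\|_{V'}\le c\|\mu_{n+1}\|_V,\qquad \|\delta\mu_n\|+\|\delta z_n\|\le c\|\mu_{n+1}\|_W .
\end{equation}
In particular, $\wh\mu$ and $\wh z$ are bounded in $H^1(V')\cap L^\infty(H)$.

\step{Passage to the limit}
By \eqref{A2} and \cite[Sect.~8, Cor.~4]{Simon}, the family $\wh\rho$ is relatively compact in $C^0([0,T];V\cap C^0(\ov\Omega))$. The differences between $\wh\rho$, $\ov\rho$ and $\un\rho$ are $O(h)$ in $L^\infty(H)$ and bounded in $L^\infty(W)$, so \eqref{int} applies to them. The differences between the interpolants of $(\mu_n)$, and between those of $(z_n)$, are $O(h)$ in $L^2(V')$. Along a subsequence we therefore have
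\begin{align}
&\wh\rho,\ov\rho,\un\rho\to\rho\ \text{ strongly in }L^\infty(V)\cap L^\infty(Q), \label{lim1}\\
&\wh\mu,\ov\mu,\un\mu\to\mu\ \text{ and }\ \ov\xi\to\xi\ \text{ weakly star in }L^\infty(H). \label{lim2}
\end{align}
The limits satisfy \eqref{reg} and inherit the bounds above. Moreover, $\wh\mu\to\mu$ and $\wh z\to a(\rho)\mu$ weakly in $H^1(V')$, so the initial conditions hold.

We can now pass to the weak limit in \eqref{D2} in $L^2(Q)$. The inclusion $\xi\in\beta(\rho)$ follows from \eqref{lim1}, \eqref{lim2} and maximal monotonicity. Next, test \eqref{Dz} by $\varphi\in L^\infty(W)$. By Lemma~\ref{Prod}(i) and (iii), $a(\un\rho)\varphi\to a(\rho)\varphi$ in $L^2(V)$. By \eqref{q}, \eqref{A1} and \eqref{A2}, $\|q\|_{L^1(Q)}\le ch$. Hence \eqref{Cz} holds, and $(\mu,\rho,\xi)$ is a solution. Nonnegativity passes to the limit. This proves Theorem~\ref{Conv}, except for uniqueness and the resulting convergence of the whole family, which are shown in the next section.

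\section{The basic error estimate}\label{S5}

Let $(\mu,\rho,\xi)$ be any solution. For the moment, the constants may also depend on its norms in \eqref{reg}. We abbreviate $a(\rho)$ and $\alpha(\rho)$ to $a$ and $\alpha$, and we write $\un a=a(\un\rho)$ and $\ov\alpha=\alpha(\ov\rho)$. Set
\[
r:=\wh\rho-\rho,\qquad e:=\wh z-z,\qquad w:=R(ae),\qquad y:=Rw,
\]
\[
k(t):=1+\|\dt\rho(t)\|_V+\|\dt\wh\rho(t)\|_V+\|\ov\mu(t)\|_V .
\]
Then $r(0)=w(0)=0$ and $\|k\|_{L^2(0,T)}\le c$. By Lemma~\ref{Prod}, $w\in H^1(V)\cap L^\infty(W)$ and
\begin{equation}\label{ew}
\|e\|_{V'}+\|\alpha e\|_{V'}\le c\|w\|_V,\qquad \|y\|_W=\|w\|,\qquad \Delta y=y-w .
\end{equation}
We decompose the error of the chemical potential as
\begin{equation}\label{d}
\ov\mu-\mu=\alpha e+d,\qquad d:=\alpha(\ov z-\wh z)+(\ov\alpha-\alpha)\ov z .
\end{equation}
By \eqref{A3} and \eqref{A1},
\begin{equation}\label{dV}
\|d\|_{V'}\le c\,h\|\dt\wh z\|_{V'}+c\|\ov\rho-\rho\|_3\|\ov z\|\le c\,(\|r\|_4+hk).
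\end{equation}
Together with \eqref{ew} and \eqref{A3}, this gives
\begin{equation}\label{muV}
\|\ov\mu-\mu\|_{V'}+\|\un\mu-\mu\|_{V'}\le c\,(\|w\|_V+\|r\|_4+hk).
\end{equation}

\step{The error of the chemical potential}
The difference of \eqref{Dz} and \eqref{Cz} is
\begin{equation}\label{err}
a\,\dt e-\Delta(\alpha e+d)=(a-\un a)\,\dt\wh z-q .
\end{equation}
No time derivative of $r$ occurs here. Since $\frac12\frac d{dt}\|w\|^2=\langle\dt(ae),y\rangle$, we get
\[
\frac12\frac d{dt}\|w\|^2+\iO\alpha e\,w=\iO\bigl\{\alpha e\,y+d\,(y-w)\bigr\}+\iO(a-\un a)\,\dt\wh z\,y-\iO qy+\iO e\,\dt a\,y .
\]
We have $\alpha e=\alpha^2(w-\Delta w)$. So Lemma~\ref{Prod}(iv) gives
\[
\iO\alpha e\,w=\iO\alpha^2w^2+\iO\nabla w\cdot\nabla(\alpha^2w)\ge\kappa\|w\|_V^2-c\|w\|^2 .
\]
We estimate the four integrals on the right by \eqref{ew}, \eqref{dV}, \eqref{A3}, \eqref{q} and Lemma~\ref{Prod}:
\begin{align*}
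\iO\bigl\{\alpha e\,y+d\,(y-w)\bigr\}&\le c\,\|w\|_V\,(\|w\|+\|r\|_4+hk),\\
\iO(a-\un a)\,\dt\wh z\,y&\le c\,\|\dt\wh z\|_{V'}\|\rho-\un\rho\|_V\|y\|_W\le c\,k\,(\|r\|_V+hk)\|w\|,\\
-\iO qy&\le c\,h\,\|\dt\wh\rho\|_4^2\,\|\ov\mu\|\,\|y\|_\infty\le c\,hk^2\|w\|,\\
\iO e\,\dt a\,y&\le c\,\|e\|_{V'}\|\dt a\|_V\|y\|_W\le c\,k\,\|w\|_V\|w\| .
\end{align*}
Young's inequality and \eqref{ehr} yield, for every $\eps>0$ and with $\kappa$ independent of $\eps$,
\begin{equation}\label{Iw}
\frac d{dt}\|w\|^2+\kappa\|w\|_V^2\le\eps\|r\|_V^2+c_\eps\bigl(\|r\|^2+k^2\|w\|^2+h^2k^2\bigr).
\end{equation}

\step{The error of the order parameter}
We first treat the multivalued term as in \cite{NSV}. On $I_n$ we have $\wh\rho=\rho_{n+1}-\theta hu_n$, where $\theta=(t_{n+1}-t)/h\in[0,1]$. Convexity gives, almost everywhere,
\begin{gather*}
\xi_{n+1}(\rho_{n+1}-\rho)\ge f_1(\rho_{n+1})-f_1(\rho),\qquad \xi\,(\rho-\wh\rho)\ge f_1(\rho)-f_1(\wh\rho),\\
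f_1(\rho_{n+1})-f_1(\wh\rho)\ge\theta\bigl(f_1(\rho_{n+1})-f_1(\rho_n)\bigr)\ge\theta h\,\xi_nu_n .
\end{gather*}
All the values of $f_1$ here are finite. Since
\[
(\ov\xi-\xi)\,r=\xi_{n+1}(\rho_{n+1}-\rho)+\xi\,(\rho-\wh\rho)-\theta h\,\xi_{n+1}u_n,
\]
we conclude that
\begin{equation}\label{mono}
\iO(\ov\xi-\xi)\,r\ge-hD_n\qquad\text{on }I_n .
\end{equation}
Let $D(t):=D_n$ on $I_n$. By \eqref{A2}, $\int_0^ThD\,dt=h^2\sum_nD_n\le c\,h^2$.

Now test the difference of \eqref{D2} and \eqref{I2} by $r$. We have
\[
\iO\nabla(\ov\rho-\rho)\cdot\nabla r\ge\|\nabla r\|^2-hk\|r\|_V .
\]
By Lemma~\ref{Prod}(ii), \eqref{A1} and \eqref{muV}, the remaining terms satisfy
\begin{align*}
&\iO\bigl\{(\un\mu-\mu)g'(\rho)+\un\mu\,(g'(\un\rho)-g'(\rho))-f_2'(\ov\rho)+f_2'(\rho)\bigr\}\,r\\
&\quad\le c\,\bigl(\|\un\mu-\mu\|_{V'}+\|\un\mu\|\,\|\un\rho-\rho\|_4+\|\ov\rho-\rho\|\bigr)\|r\|_V\le c\,(\|w\|_V+\|r\|_4+hk)\|r\|_V .
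\end{align*}
Using \eqref{mono} and \eqref{ehr}, we find a constant $C_1$ such that
\begin{equation}\label{Ir}
\frac d{dt}\|r\|^2+\|r\|_V^2\le C_1\|w\|_V^2+c\,(\|r\|^2+h^2k^2)+2hD .
\end{equation}

\step{Conclusion}
Multiply \eqref{Iw} by $\Lambda:=(C_1+1)/\kappa$, choose $\eps=1/(2\Lambda)$, and add \eqref{Ir}. Since $k^2$ is bounded in $L^1(0,T)$, the Gronwall lemma gives
\begin{equation}\label{basic}
\|r\|_{L^\infty(H)\cap L^2(V)}+\|w\|_{L^\infty(H)\cap L^2(V)}\le c\,h .
\end{equation}
By \eqref{muV}, also $\|\ov\mu-\mu\|_{L^2(V')}\le c\,h$. Thus, for every solution, $(\mu,\rho)$ is the limit of the same discrete family, and $\xi$ is determined by \eqref{I2}. The solution is therefore unique, which completes the proof of Theorem~\ref{Conv}. It coincides with the solution built in Section~\ref{S4}. Hence the constant in \eqref{basic} depends only on the quantities listed in Theorem~\ref{Main}.

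\section{Proof of Theorem \ref{Main}}\label{S6}

Estimate \eqref{basic} settles the error of $\rho$. We now keep $\rho$ and $(\rho_n)$ fixed and regard \eqref{Cz} and \eqref{D1} as \emph{linear} problems with an arbitrary initial value $v\in H$. In this section $\mu$ and $(\mu_n)$ denote their solutions, and the constants do not depend on $v$. We take $v=\mu_0$ only in the last step.

The linear continuous problem is well posed. Indeed, \eqref{Cz} reads
\[
\langle\dt z,\varphi\rangle+\iO\nabla(\alpha z)\cdot\nabla(\alpha\varphi)=0\qquad\text{for all }\varphi\in V .
\]
The bilinear form is measurable in $t$ and uniformly bounded on $V\times V$. Since $\alpha\le1$, it satisfies
\[
\|\nabla(\alpha\varphi)\|^2+\|\varphi\|^2\ge\|\alpha\varphi\|_V^2\ge\kappa\|\varphi\|_V^2 .
\]
By Lions' theorem \cite[Ch.~3]{LM}, there is a unique solution $z\in H^1(V')\cap L^2(V)$, and
\begin{equation}\label{stab}
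\|\mu\|_{L^\infty(H)\cap L^2(V)}\le c\|v\| .
\end{equation}
The proofs of \eqref{A1}, \eqref{A3}, \eqref{muV} and \eqref{Iw} used only the equations for the chemical potential and the bounds on the order parameter. They remain valid for every $v$ with $\|v\|\le1$. We insert the bound \eqref{basic} for $r$ into \eqref{Iw} and apply the Gronwall lemma. By linearity, we obtain for all $v\in H$
\begin{equation}\label{neg}
\|e\|_{L^2(V')}+\|\ov\mu-\mu\|_{L^2(V')}\le c\,h\|v\| .
\end{equation}
We treat the two endpoint cases $v\in W$ and $v\in H$ together, by setting
\[
(\omega,t_*,\|v\|_*):=(1,\,0,\,\|v\|_W)\qquad\text{or}\qquad(\omega,t_*,\|v\|_*):=(\sigma,\,h,\,\|v\|),
\]
respectively. By linearity we may assume $\|v\|_*\le1$.

\step{Further a priori estimates}
Put $Y_n:=\Delta\mu_n$ and $b_n:=(1+\gamma_n+\gamma_{n+1})^{-1}$. The $b_n$ are bounded in $W$ and bounded below by a positive constant. Equation \eqref{D1} can be written as
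\begin{equation}\label{Y}
\delta\mu_n=b_n\,(Y_{n+1}-\mu_n\,\delta\gamma_n).
\end{equation}
Let $t_n\ge t_*$. Then $\mu_n\in W$, and so $Y_{n+1}\in W$ by \eqref{Y}. Apply $h\Delta$ to \eqref{Y} and test by $Y_{n+1}$. This gives
\[
\tfrac12\|Y_{n+1}\|^2-\tfrac12\|Y_n\|^2+h\iO\nabla(b_nY_{n+1})\cdot\nabla Y_{n+1}\le c\,h\,\|\mu_n\|_W\|u_n\|_V\|Y_{n+1}\|_V .
\]
By \eqref{int}, we also have
\begin{equation}\label{YY}
\|Y_{n+1}\|^2\le\|Y_{n+1}\|_V\|\mu_{n+1}\|_V .
\end{equation}
Lemma~\ref{Prod}(iv), \eqref{YY}, \eqref{A1} and Young's inequality lead to
\begin{equation}\label{Yrec}
\|Y_{n+1}\|^2-\|Y_n\|^2+2\kappa h\|Y_{n+1}\|_V^2\le c\,h\|\mu_{n+1}\|_V^2+c\,h\|u_n\|_V^2\,(1+\|Y_n\|^2).
\end{equation}

In the case $v\in W$, we sum from $n=0$ and use the discrete Gronwall lemma with \eqref{A1} and \eqref{A2}. The result is
\[
\max_{n\ge0}\|\mu_n\|_W^2+h\sum_{n\ge0}\|Y_{n+1}\|_V^2\le c .
\]
In the case $v\in H$, we multiply \eqref{Yrec} by $t_n^2$ for $n\ge1$. By \eqref{YY},
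\[
(t_{n+1}^2-t_n^2)\|Y_{n+1}\|^2\le3ht_n\|Y_{n+1}\|^2\le\kappa h\,t_n^2\|Y_{n+1}\|_V^2+c\,h\|\mu_{n+1}\|_V^2 .
\]
Adding the two inequalities gives a recursion for $t_n^2\|Y_n\|^2$. Its starting value is bounded, because $h\|Y_1\|\le c$ by \eqref{D1b} and \eqref{A1}. The discrete Gronwall lemma now yields
\[
\max_{n\ge1}t_n^2\|\mu_n\|_W^2+h\sum_{n\ge1}t_n^2\|Y_{n+1}\|_V^2\le c .
\]

From \eqref{Y} and $\delta z_n=a_{n+1}\delta\mu_n+\mu_n\delta a_n$ we get, for $t_n\ge t_*$,
\[
\|\delta\mu_n\|_V+\|\delta z_n\|_V\le c\|Y_{n+1}\|_V+c\|\mu_n\|_W\|u_n\|_V .
\]
On $I_n$ we have $\sigma\le2t_{n+1}$, and also $\sigma\le3t_n$ if $n\ge1$. Hence, in both cases,
\begin{equation}\label{A4}
\|\omega\ov\mu\|_{L^\infty(W)}+\|\omega\,\dt\wh\mu\|_{L^2(t_*,T;V)}+\|\omega\,\dt\wh z\|_{L^2(t_*,T;V)}\le c\|v\|_* .
\end{equation}

\step{The error in the energy norm}
On $(t_*,T)$ define
\[
\Theta:=h\|\dt\wh z\|_V+\|\ov\mu\|_W\,(\|r\|_V+hk).
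\]
By \eqref{A4} and \eqref{basic}, $\|\omega\Theta\|_{L^2(t_*,T)}\le c\,h$. Lemma~\ref{Prod}, \eqref{A3}, \eqref{q} and \eqref{A2} give
\begin{align*}
\|d\|_V&\le c\,h\|\dt\wh z\|_V+c\|\ov\rho-\rho\|_V\|\ov z\|_W\le c\,\Theta,\\
\|(a-\un a)\,\dt\wh z\|_{6/5}&\le c\|\rho-\un\rho\|_3\|\dt\wh z\|\le c\,\Theta,\\
\|q\|_{6/5}&\le c\,h\|\dt\wh\rho\|\,\|\dt\wh\rho\|_3\|\ov\mu\|_\infty\le c\,\Theta .
\end{align*}
Since $e\in H^1(t_*,T;V')\cap L^2(t_*,T;V)$, we may test \eqref{err} by $\alpha e$. We obtain
\[
\frac d{dt}\|e\|^2+2\kappa\|e\|_V^2\le c\|e\|^2+c\,\Theta^2 .
\]
Multiply by $\omega^2$. As $0\le\omega'\le1$, \eqref{int} gives $2\omega\omega'\|e\|^2\le\kappa\,\omega^2\|e\|_V^2+c\|e\|_{V'}^2$. Therefore
\[
\frac d{dt}\|\omega e\|^2+\kappa\|\omega e\|_V^2\le c\|\omega e\|^2+c\|e\|_{V'}^2+c\,\omega^2\Theta^2\qquad\text{on }(t_*,T).
\]
In the first case $e(t_*)=0$. In the second, $\|\omega e(t_*)\|=2h\|e(h)\|\le ch$ by \eqref{A1} and \eqref{stab}. By \eqref{neg} and the Gronwall lemma, $\omega e$ is $O(h)$ in $L^\infty(t_*,T;H)\cap L^2(t_*,T;V)$.

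The same holds for $\omega d$. Indeed, $\|d\|_V\le c\,\Theta$, and by \eqref{A3} and \eqref{basic}
\[
\|d\|\le c\,h\|\dt\wh z\|+c\|\ov\rho-\rho\|\,\|\ov z\|_\infty\le c\,h\|\ov\mu\|_W .
\]
In the second case, the interval $(0,h)$ is covered by $\sigma\le2h$, \eqref{A1} and \eqref{stab}. In view of \eqref{d}, we have proved that
\begin{equation}\label{end}
\|\omega(\ov\mu-\mu)\|_{L^\infty(H)\cap L^2(V)}\le c\,h\|v\|_* .
\end{equation}

\step{Interpolation and conclusion}
Apply the Stein--Weiss theorem with $\theta=s/2$ to the linear maps that send $v$ to $\ov\mu-\mu$, to $\dt\wh\mu$ and to $\mu_n$. For the $L^\infty$ norms we apply it at each fixed $t\in I_n$, where the functions involved are continuous in time. From \eqref{neg} and \eqref{end} we get
\begin{equation}\label{F1}
\|\ov\mu-\mu\|_{L^2(H_{s-1})}+\|\sigma^{1-s/2}(\ov\mu-\mu)\|_{L^\infty(H)\cap L^2(V)}\le c\,h\|v\|_{H_s}.
\end{equation}
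From \eqref{A1}, \eqref{A3} and \eqref{A4} we get
\begin{multline}\label{F2}
\max_n\|\mu_n\|_{H_s}+\|\dt\wh\mu\|_{L^2(H_{s-1})}+\|\sigma^{1-s/2}\,\ov\mu\|_{L^\infty(W)}\\
+\|\sigma^{1-s/2}\,\dt\wh\mu\|_{L^2(h,T;V)}\le c\|v\|_{H_s}.
\end{multline}
Take $v=\mu_0$. Then \eqref{E1} and \eqref{E2} follow from \eqref{basic}, \eqref{F1} and \eqref{F2}.

It remains to bound $\sigma^{1-s/2}(\wh\mu-\ov\mu)$ when $s\ge1$. By \eqref{A3} and \eqref{F2}, this function is $O(h)$ in $L^\infty(H)\cap L^2(h,T;V)$. On $(0,h)$, \eqref{F2} gives $\|\mu_1-\mu_0\|_{H_{s-1}}\le ch^{1/2}$, so that
\[
\|\wh\mu-\ov\mu\|_V\le\|\mu_1-\mu_0\|_{H_{s-1}}^{s-1}\,\|\mu_1-\mu_0\|_{H_s}^{2-s}\le c\,h^{(s-1)/2}.
\]
Thus $\int_0^h\sigma^{2-s}\|\wh\mu-\ov\mu\|_V^2\,dt\le c\,h^2$, and the theorem is proved.\qed

\section{Proof of Theorem \ref{Strong}}\label{S7}

By \eqref{H4}, $\beta(0)$ and $\beta(1)$ are empty. Hence $\xi_n=f_1'(\rho_n)$ and $\xi=f_1'(\rho)$. We first show that the order parameter stays away from $0$ and $1$, although $\mu_0$ may be unbounded.

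\step{Separation}
By \eqref{A2} and \eqref{int}, $\|\rho_n-\rho_0\|_\infty\le c\,t_n^{1/4}$. So there are $\tau>0$ and $\eta\in(0,1/2)$, independent of $h$, such that
\begin{equation}\label{sep}
\eta\le\rho_n\le1-\eta
\end{equation}
whenever $t_n\le2\tau$. The left-hand side of \eqref{E3} is bounded by \eqref{A2}, so the theorem is trivial for $h>\tau$. Assume $h\le\tau$.

By \eqref{F2} with $s=0$, there is $K$ such that $|\mu_ng'(\rho_n)-f_2'(\rho_{n+1})|\le K$ for $t_n\ge\tau$. Decrease $\eta$ so that $f_1'(1-\eta)\ge K$ and $f_1'(\eta)\le-K$. Suppose that \eqref{sep} holds for some $n$ with $t_{n+1}>2\tau$. Then $t_n\ge\tau$, and testing \eqref{D2} by $\varphi:=(\rho_{n+1}-1+\eta)^+$ gives
\[
h^{-1}\|\varphi\|^2+\|\nabla\varphi\|^2\le\iO\bigl(K-f_1'(\rho_{n+1})\bigr)\varphi\le0 .
\]
Hence $\rho_{n+1}\le1-\eta$, and the lower bound follows in the same way. By induction \eqref{sep} holds for all $n$, and by \eqref{lim1} it holds for $\rho$. From now on we may treat $f'=f_1'+f_2'$ as Lipschitz continuous.

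\step{Auxiliary a priori estimates}
For the value of $j$ in the statement, we claim that
\begin{equation}\label{G}
\|\sigma^{j/2}\ov\mu\|_{L^\infty(V)}+\|\sigma^{j/2}\dt\wh\mu\|_{L^2(H)}+h^{-1}\|\sigma^{j/2}(\ov\mu-\mu)\|_{L^2(H)}\le c .
\end{equation}
For $j=0$, this is contained in \eqref{F1}--\eqref{F2} with $s=1$. For $j=1$, we use \eqref{F1}--\eqref{F2} with $s=0$ and the inequalities
\[
\sigma\|v\|_V^2\le\|v\|\,\|\sigma v\|_W,\qquad \sigma\|v\|^2\le\|v\|_{V'}\|\sigma v\|_V .
\]
For the second term of \eqref{G} on the first interval, we use $\int_0^h\sigma\|\dt\wh\mu\|^2dt\le2\|\mu_1-\mu_0\|^2\le c$ instead.

Write \eqref{diff} as
\[
u_n-u_{n-1}-h\Delta u_n=hP_n,\qquad P_n:=S_n-h^{-1}\bigl(f'(\rho_{n+1})-f'(\rho_n)\bigr).
\]
By \eqref{Sn} and \eqref{A2}, we have $\|P_0\|\le c$ and
\[
\|P_n\|\le c\,\bigl(1+\|\delta\mu_{n-1}\|+\|\mu_n\|_V\|u_{n-1}\|_V\bigr)\qquad(n\ge1).
\]
Since $\sigma\ge t_n$ on $I_{n-1}$, \eqref{G} and \eqref{A2} give $h\sum_{n\ge1}t_n^j\|P_n\|^2\le c$. Whenever $u_{n-1}\in V$, testing by $-\Delta u_n$ yields
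\begin{equation}\label{Du}
\|\nabla u_n\|^2-\|\nabla u_{n-1}\|^2+h\|\Delta u_n\|^2\le h\|P_n\|^2 .
\end{equation}

If $j=0$, the assumptions on the data imply $u_{-1}\in V$, and we sum \eqref{Du} from $n=0$. If $j=1$, we multiply \eqref{Du} by $t_n$ and sum from $n=1$. With \eqref{A2}, this gives
\[
h\sum_{n\ge1}t_n\|\Delta u_n\|^2\le h\sum_{n\ge0}\|\nabla u_n\|^2+h\sum_{n\ge1}t_n\|P_n\|^2\le c ,
\]
while $h\|\Delta u_0\|=\|\Delta\rho_1-\Delta\rho_0\|\le c$. In both cases we conclude that
\begin{equation}\label{A5}
\|\sigma^{j/2}\Delta\dt\wh\rho\|_{L^2(H)}\le c .
\end{equation}

\step{Conclusion}
The error $r=\wh\rho-\rho$ solves $\dt r-\Delta r=\Psi$, where
\[
\Psi:=\Delta(\ov\rho-\wh\rho)+(\un\mu-\ov\mu)g'(\un\rho)+\ov\mu\bigl(g'(\un\rho)-g'(\rho)\bigr)+(\ov\mu-\mu)g'(\rho)-f'(\ov\rho)+f'(\rho).
\]
We have
\[
\|\Psi\|\le c\,\bigl(h\|\Delta\dt\wh\rho\|+h\|\dt\wh\mu\|+\|\ov\mu\|_V\|\un\rho-\rho\|_V+\|\ov\mu-\mu\|+\|\ov\rho-\rho\|\bigr).
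\]
By \eqref{A5}, \eqref{G}, \eqref{basic} and \eqref{A2}, it follows that $\|\sigma^{j/2}\Psi\|_{L^2(H)}\le c\,h$. Finally,
\[
\|\dt r\|^2+\|\Delta r\|^2+\frac d{dt}\|\nabla r\|^2=\|\Psi\|^2 .
\]
Multiply by $\sigma^j$ and integrate over $(0,t)$. Since $r(0)=0$, we obtain
\[
\int_0^t\sigma^j\bigl(\|\dt r\|^2+\|\Delta r\|^2\bigr)+\sigma(t)^j\|\nabla r(t)\|^2\le c\,h^2+j\int_0^t\|\nabla r\|^2 .
\]
Together with \eqref{basic}, this proves \eqref{E3}.\qed

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh, J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CGKPS} P.~Colli, G.~Gilardi, P.~Krej\v c\'\i, P.~Podio-Guidugli, J.~Sprekels, Analysis of a time discretization scheme for a nonstandard viscous Cahn--Hilliard system, \emph{ESAIM Math. Model. Numer. Anal.} 48 (2014), 1061--1087; arXiv:1304.4503.

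\bibitem{CGKS} P.~Colli, G.~Gilardi, P.~Krej\v c\'\i, J.~Sprekels, A continuous dependence result for a nonstandard system of phase field equations, arXiv:1303.3104.

\bibitem{CGPS3} P.~Colli, G.~Gilardi, P.~Podio-Guidugli, J.~Sprekels, Well-posedness and long-time behavior for a nonstandard viscous Cahn--Hilliard system, \emph{SIAM J. Appl. Math.} 71 (2011), 1849--1870; arXiv:1103.4585.

\bibitem{CGPS6} P.~Colli, G.~Gilardi, P.~Podio-Guidugli, J.~Sprekels, Global existence and uniqueness for a singular/degenerate Cahn--Hilliard system with viscosity, \emph{J. Differential Equations} 254 (2013), 4217--4244; arXiv:1205.4979.

\bibitem{CGS} P.~Colli, G.~Gilardi, J.~Sprekels, Global existence for a nonstandard viscous Cahn--Hilliard system with dynamic boundary condition, arXiv:1608.00854.

\bibitem{CK} P.~Colli, S.~Kurima, Time discretization of a nonlinear phase field system in general domains, arXiv:1811.10730.

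\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, Berlin, 1972.

\bibitem{LR} M.~Luskin, R.~Rannacher, On the smoothing property of the Galerkin method for parabolic equations, \emph{SIAM J. Numer. Anal.} 19 (1982), 93--113.

\bibitem{NSV} R.~H.~Nochetto, G.~Savar\'e, C.~Verdi, A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 525--589.

\bibitem{Podio} P.~Podio-Guidugli, Models of phase segregation and diffusion of atomic species on a lattice, \emph{Ric. Mat.} 55 (2006), 105--118.

\bibitem{Rulla} J.~Rulla, Error analysis for implicit approximations to solutions to Cauchy problems, \emph{SIAM J. Numer. Anal.} 33 (1996), 68--87.

\bibitem{Simon} J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} (4) 146 (1987), 65--96.

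\bibitem{Thomee} V.~Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed., Springer, Berlin, 2006.

\end{thebibliography}

\end{document}
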